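\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bs}{{\boldsymbol \sigma}}

\begin{document}

\title[Multispecies TAZRP and commuting carriers]
{Multispecies totally asymmetric zero range process:\\
Commuting carriers and matrix product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}
We give a short and self-contained proof of the matrix product formula of
Kuniba, Maruyama and Okado for the steady state of the $n$-species totally
asymmetric zero range process ($n$-TAZRP) on a ring.
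One piecewise linear bijection on triples of nonnegative integers is applied
along the rows and along the columns of an array.
One direction produces the matrix product, and the other produces the time
evolution.
The two commute by an identity for $2\times 2$ arrays, which is checked
without case analysis, and the formula follows by counting.

\vspace{0.5cm}

\section{Introduction}\label{sec:intro}

In a zero range process, the jumps out of a site are governed by the content
of that site alone.
The $n$-TAZRP of Kuniba, Maruyama and Okado \cite{KMO1} is such a process on
the ring $\Z_L$ with $n$ species of particles.
Any number of particles may jump to the left together, provided they are the
ones of smallest species on their site.
The main theorem of that paper \cite[Th.~5.8]{KMO1} expresses the steady state
probability as
\begin{equation}\label{eq:main}
{\mathbb P}(\sigma_1,\ldots,\sigma_L)
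=\mathrm{Tr}\bigl(X_{\sigma_1}\cdots X_{\sigma_L}\bigr),
\end{equation}
where $X_\sigma$ is a corner transfer matrix whose vertex weights are
$q=0$-oscillators.
The purpose of this article is to prove (\ref{eq:main}), including the
convergence of the trace and the normalization, by elementary means.

The original proof follows the strategy of Ferrari and Martin \cite{FM},
in which the process is the image of a multiline process with uniform steady
state.
The intertwining of the two processes is shown by induction on $n$, with a
case analysis of the pairing rule \cite{NY} for the combinatorial $R$.
The Yang-Baxter equation then brings the projection into the shape of a corner
transfer matrix.
A second proof \cite{KMO2} obtains a hat relation from the tetrahedron equation
at generic $q$, by way of bilinear relations among layer-to-layer transfer
matrices, and refers to \cite{KMO1} for convergence.
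Related zero range processes have been solved by a generalized hat relation
\cite{KMO3}, by the Zamolodchikov-Faddeev algebra \cite{KO} and by stochastic
vertex models \cite{ANP}.

We keep the multiline strategy but change the multiline dynamics.
The argument then has three steps.

(i) The matrix elements of the vertex weight define a bijection on
$(\Z_{\ge0})^3$, which we picture as a carrier passing a pair of boxes.
A carrier running around the ring gives the combinatorial $R$.
A carrier running across the $n$ lines at one bond gives our time evolution.
Since the local rule is bijective, this evolution preserves the uniform measure
(Proposition \ref{pr:uniform}).

(ii) The two carriers meet in a single $2\times 2$ array, where they commute
(Lemma \ref{le:key}). This is the only real computation in the paper.

(iii) The time evolution acts on the first line as the $1$-TAZRP.
Every corner of the corner transfer matrix is a first line after some
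$R$'s have been applied. By (ii), the corners therefore evolve as the
$n$-TAZRP (Theorem \ref{th:proj}).

No induction on $n$ for the dynamics, pairing algorithm, Yang-Baxter equation
or $q$-deformation is needed, and no result from the literature is assumed.

Several ingredients are not new.
The local rule is Lusztig's transition map \cite{Lu}, and the picture of a
carrier comes from box-ball systems \cite{TM}.
Lemma \ref{le:key} is a form of the tetrahedron equation at $q=0$
(see \cite{Ku}), and it is close to the commutativity of horizontal and
vertical crystal operations on matrices \cite{vL}.
Lemmas \ref{le:periodic} and \ref{le:element}, and their use in evaluating the
trace, correspond to \cite[Sec.~5]{KMO1}; they are proved afresh here.
The idea of a multiline dynamics that is compatible with $R$ appears in
\cite[Sec.~5]{KMO0} for the exclusion process, and in the work of Mandelshtam
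and Scrimshaw \cite{MS} for a zero range process in which particles jump one at
a time.
Mandelshtam and Valencia-Porras \cite{MV} build multiline dynamics for exclusion
processes from crystal graphs.
The last two works are the closest in spirit to ours, since in crystal
language our evolution is a power of a Kashiwara operator.
What we add is a lift of the simultaneous jumps of the $n$-TAZRP for which both
stationarity and intertwining take only a few lines.

Section \ref{sec:taz} recalls the model.
Section \ref{sec:car} introduces the carrier and the multiline dynamics.
Section \ref{sec:proj} projects this dynamics onto the $n$-TAZRP, and
Section \ref{sec:mp} defines $X_\sigma$ and proves (\ref{eq:main}).

We write $(x)_+=\max(x,0)$ and $[a,b]=\{a,a+1,\ldots,b\}$.
The symbol $\theta(\cdot)$ is $1$ for a true statement and $0$ for a false one.
Inequalities between vectors are componentwise.

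\section{$n$-TAZRP}\label{sec:taz}

\subsection{Definition of the model}
Fix $n\ge1$ and $L\ge2$.
(For $L=1$ see the end of the proof of Theorem \ref{th:main}.)
A configuration is $\bs=(\sigma_1,\ldots,\sigma_L)$, where
$\sigma_p=(\sigma^1_p,\ldots,\sigma^n_p)\in(\Z_{\ge0})^n$ and $\sigma^a_p$
counts the particles of species $a$ at the site $p\in\Z_L$.
The sector $S({\bf m})$ consists of the configurations having $m_a$ particles
of species $a$ for each $a$.
As in \cite{KMO1} we take ${\bf m}=(m_1,\ldots,m_n)\in(\Z_{\ge1})^n$, and put
\begin{equation*}
\ell_a=m_a+\cdots+m_n,\qquad N=\ell_1+\cdots+\ell_n .
\end{equation*}
Note that $\ell_1>\cdots>\ell_n\ge1$.

For each site $p$ and each $k\ge 1$ not exceeding the number of particles at
$p+1$, the $k$ particles of smallest species at $p+1$ jump to $p$ at rate one.
We label this transition by the number of particles that \emph{stay}.
Thus for $r\ge0$, the map $\tau_{p,r}$ leaves the $r$ particles of largest
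species at $p+1$ and moves the others to $p$.
It does nothing if the site $p+1$ holds at most $r$ particles.
The Markov matrix on $\bigoplus_{\bs\in S({\bf m})}\C|\bs\rangle$ is then
\begin{equation}\label{eq:H}
H=\sum_{p\in\Z_L}\sum_{r=0}^{N-1}(\tau_{p,r}-1).
\end{equation}

Let $B_\ell=\{{\bf y}\in(\Z_{\ge0})^L\mid y_1+\cdots+y_L=\ell\}$ and define
\begin{equation*}
\varphi^a(\bs)=(\sigma^a_p+\sigma^{a+1}_p+\cdots+\sigma^n_p)_{p\in\Z_L}
\in B_{\ell_a}\qquad(a\in[1,n]).
\end{equation*}
The map $\bs\mapsto(\varphi^1(\bs),\ldots,\varphi^n(\bs))$ is a bijection from
$S({\bf m})$ onto the set of chains ${\bf y}^1\ge\cdots\ge{\bf y}^n$ with
${\bf y}^a\in B_{\ell_a}$.
If the site $p+1$ holds $y$ particles of species at least $a$, then exactly
$\min(y,r)$ of them stay under $\tau_{p,r}$. Hence
\begin{equation}\label{eq:level}
\varphi^a(\tau_{p,r}\bs)=t_{p,r}\,\varphi^a(\bs)\qquad(a\in[1,n]),
\end{equation}
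where $t_{p,r}:B_\ell\to B_\ell$ changes only two components, by
\begin{equation}\label{eq:t}
(y_{p+1},\,y_p)\longmapsto\bigl(\min(y_{p+1},r),\;y_p+(y_{p+1}-r)_+\bigr).
\end{equation}

\subsection{Steady state}
By moving whole piles, every configuration can reach the one with all particles
at site $1$.
The finite chain therefore has only one closed communicating class, and the
kernel of $H$ is one-dimensional.
Set
\begin{equation*}
B({\bf m})=B_{\ell_1}\otimes\cdots\otimes B_{\ell_n},
\end{equation*}
where $\otimes$ is the product of sets.
Following \cite{KMO1}, the \emph{steady state probability} ${\mathbb P}$ is the
unique solution of
\begin{equation}\label{eq:steady}
H\sum_{\bs\in S({\bf m})}{\mathbb P}(\bs)|\bs\rangle=0,\qquad
\sum_{\bs\in S({\bf m})}{\mathbb P}(\bs)=\#B({\bf m})
=\prod_{a=1}^n\binom{L-1+\ell_a}{\ell_a}.
\end{equation}

\section{Carrier process}\label{sec:car}

\subsection{Local rule}
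Let $i,j,k\in\Z_{\ge0}$.
When a \emph{carrier} with \emph{load} $k$ \emph{passes} the ordered pair
$(i,j)$, the pair becomes $(u,v)$ and the load becomes $k'$, where
\begin{equation}\label{eq:rule}
u=\min(i,k),\qquad v=j+(i-k)_+,\qquad k'=j+(k-i)_+ .
\end{equation}
There are two conservation laws,
\begin{equation}\label{eq:cons}
u+v=i+j,\qquad k'=k+j-u .
\end{equation}
The map $(i,j,k)\mapsto(u,v,k')$ is a bijection of $(\Z_{\ge0})^3$.
Its inverse is $j=\min(v,k')$, $i=u+(v-k')_+$, $k=u+(k'-v)_+$.

\subsection{Two carriers on a $2\times2$ array}
A carrier can cross an array
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$
of nonnegative integers in two ways.
In the \emph{column pass} it passes $(\alpha,\gamma)$ and then $(\beta,\delta)$.
In the \emph{row pass} it passes $(\alpha,\beta)$ and then $(\gamma,\delta)$.

\begin{lemma}\label{le:key}
Apply to an array the column pass with initial load $k$ and the row pass with
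initial load $r$.
The resulting array and the final loads of both carriers do not depend on which
pass is made first.
\end{lemma}

\begin{proof}
Put $\mu=\min(\beta,\gamma)$. The column pass produces the entries
\begin{equation*}
\alpha'=\min(\alpha,k),\qquad
\gamma'=\gamma+(\alpha-k)_+,\qquad
\beta'=\min\bigl(\beta,\,\gamma+(k-\alpha)_+\bigr).
\end{equation*}
Since $\min\bigl((\alpha-k)_+,(k-\alpha)_+\bigr)=0$ and
$\min(\alpha,k)+(k-\alpha)_+=k$, we get
\begin{equation*}
\min(\beta',\gamma')=\mu,\qquad \alpha'+\beta'=\min(\alpha+\beta,\,k+\mu).
\end{equation*}
So the column pass preserves $\mu$, and by (\ref{eq:cons}) it preserves the
column sums.
The row pass is its transpose, and preserves $\mu$ and the row sums.
In either order, therefore, the sum of all entries is unchanged and
\begin{equation*}
\alpha\mapsto\min(\alpha,k,r),\quad
\alpha+\beta\mapsto\min(\alpha+\beta,\,k+\mu),\quad
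\alpha+\gamma\mapsto\min(\alpha+\gamma,\,r+\mu).
\end{equation*}
These four quantities determine the array.
By (\ref{eq:cons}) the final load of the column pass is
$k+(\gamma+\delta)-\min(\alpha+\beta,k+\mu)$.
It involves the array only through $\mu$ and the row sums, so the row pass does
not affect it.
The claim for the other load follows by transposition.
\end{proof}

\subsection{Dynamics and its uniform steady state}
Let ${\bf x}={\bf x}^1\otimes\cdots\otimes{\bf x}^n\in
B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_n}$, where the $\lambda_a$ are
arbitrary.
For $p\in\Z_L$ and $r\ge0$, let a carrier with initial load $r$ pass the pairs
\begin{equation*}
(x^1_{p+1},x^1_p),\quad(x^2_{p+1},x^2_p),\quad\ldots,\quad(x^n_{p+1},x^n_p)
\end{equation*}
in this order, and call the result $T_{p,r}{\bf x}$.
It belongs to the same set as ${\bf x}$ by (\ref{eq:cons}).
Comparing (\ref{eq:rule}) with (\ref{eq:t}), we see that
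\begin{equation}\label{eq:first}
\text{the first factor of $T_{p,r}{\bf x}$ is $t_{p,r}{\bf x}^1$.}
\end{equation}

\begin{proposition}\label{pr:uniform}
For every ${\bf y}\in B({\bf m})$, there are exactly $LN$ triples
$(p,r,{\bf x})\in\Z_L\times[0,N-1]\times B({\bf m})$ with
$T_{p,r}{\bf x}={\bf y}$.
\end{proposition}

\begin{proof}
Fix $p$, put $w_p=y^1_p+\cdots+y^n_p\in[0,N]$, and let $r'$ denote the final
load of the carrier.
The map $({\bf x},r)\mapsto(T_{p,r}{\bf x},r')$ is a composition of $n$
bijections of $B({\bf m})\times\Z_{\ge0}$.
So each value $r'\in\Z_{\ge0}$ arises from exactly one pair $({\bf x},r)$ with
$T_{p,r}{\bf x}={\bf y}$.

The load drops by at most $\ell_a$ at the $a$-th line.
If $r\ge N$, the carrier thus reaches that line with load at least
$\ell_a\ge x^a_{p+1}$ and leaves it unchanged.
Hence the pairs with $r\ge N$ are precisely the pairs $({\bf y},r)$, and
(\ref{eq:cons}) gives $r'=r+w_p-w_{p+1}$ for them.
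They account for all the values $r'\ge N+w_p-w_{p+1}$.
The remaining $N+w_p-w_{p+1}$ values come from the pairs with $r<N$.
Summing over $p\in\Z_L$ gives $LN$.
\end{proof}

\section{Projection to the $n$-TAZRP}\label{sec:proj}

\subsection{Combinatorial $R$}
Let ${\bf i}\in B_\ell$ and ${\bf j}\in B_m$ with $\ell>m$.
We now send a carrier leftward around the ring, passing the pairs $(i_p,j_p)$.
Call $(k_p)_{p\in\Z_L}\in(\Z_{\ge0})^L$ a system of \emph{periodic loads} if
\begin{equation}\label{eq:periodic}
k_{p-1}=j_p+(k_p-i_p)_+\qquad(p\in\Z_L).
\end{equation}

\begin{lemma}\label{le:periodic}
There is exactly one system of periodic loads.
\end{lemma}

\begin{proof}
Site $p$ acts on the load by $k\mapsto\max(j_p,\,k+j_p-i_p)$.
Composing these maps for $p=L,\ldots,1$ gives $f(k)=\max(c,\,k+m-\ell)$ with an
integer $c\ge0$ independent of $k$.
As $m<\ell$, the only fixed point of $f$ is $k_L=c=f(0)$.
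\end{proof}

Let the carrier with the periodic load $k_p$ turn $(i_p,j_p)$ into $(u_p,v_p)$,
and define
\begin{equation*}
R({\bf i}\otimes{\bf j})={\bf u}\otimes{\bf v}.
\end{equation*}
Summing (\ref{eq:cons}) over the ring shows that ${\bf u}\in B_m$ and
${\bf v}\in B_\ell$. Moreover ${\bf u}\le{\bf i}$ by (\ref{eq:rule}).
We write $R^b$ for $R$ acting on the $b$-th and $(b+1)$-th factors of a product.

\begin{proposition}\label{pr:commute}
If $\lambda_b>\lambda_{b+1}$, then $R^bT_{p,r}=T_{p,r}R^b$ on
$B_{\lambda_1}\otimes\cdots\otimes B_{\lambda_n}$.
\end{proposition}

\begin{proof}
Let ${\bf i},{\bf j}$ be the $b$-th and $(b+1)$-th factors, and let $(k_q)$ be
their periodic loads.
On both sides of the equation, the carrier of $T_{p,r}$ treats the first $b-1$
factors alike and reaches the $b$-th with the same load.
It then makes a row pass on the two columns $p+1$, $p$ of these two factors,
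which initially form the array
\begin{equation*}
\begin{pmatrix}i_{p+1}&i_p\\ j_{p+1}&j_p\end{pmatrix}.
\end{equation*}
On this array $R^b$ makes the column pass with initial load $k_{p+1}$ and final
load $k_{p-1}$.
By Lemma \ref{le:key}, the final load is still $k_{p-1}$ if the row pass is made
first.
So the old loads, with only $k_p$ readjusted, are periodic for the two factors
after $T_{p,r}$, and by Lemma \ref{le:periodic} they are the loads used by $R^b$.

Consequently the two sides agree in all other columns of these two factors.
On the array they make the same two passes in opposite orders.
By Lemma \ref{le:key} they produce the same array, and the carrier of $T_{p,r}$
goes on to the remaining factors with the same load.
\end{proof}

\subsection{Projection $\pi$ and induced dynamics}
Define maps on $B({\bf m})$ by
\begin{equation}\label{eq:W}
W_1=\mathrm{id},\qquad W_{a+1}=R^1R^2\cdots R^a\,W_a\qquad(a\in[1,n-1]).
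\end{equation}
The map $W_a$ reverses the order of the first $a$ sets
$B_{\ell_1},\ldots,B_{\ell_a}$.
In $W_{a+1}$, the set $B_{\ell_{a+1}}$ then moves to the front past
$B_{\ell_1},\ldots,B_{\ell_a}$ in turn.
In particular every $R$ here has the larger index on its left, as required.

Let $\pi^a({\bf x})\in B_{\ell_a}$ be the first factor of $W_a{\bf x}$.
The last $R^1$ in $W_{a+1}$ has ${\bf i}=\pi^a({\bf x})$ and
${\bf u}=\pi^{a+1}({\bf x})$, so $\pi^a({\bf x})\ge\pi^{a+1}({\bf x})$.
Hence there is a unique $\pi({\bf x})\in S({\bf m})$ with
\begin{equation*}
\varphi^a(\pi({\bf x}))=\pi^a({\bf x})\qquad(a\in[1,n]).
\end{equation*}

\begin{theorem}[Multiline formula]\label{th:proj}
For every $\bs\in S({\bf m})$,
\begin{equation*}
{\mathbb P}(\bs)=\#\{{\bf x}\in B({\bf m})\mid\pi({\bf x})=\bs\}.
\end{equation*}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:commute}, $W_aT_{p,r}{\bf x}=T_{p,r}W_a{\bf x}$.
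Taking first factors and using (\ref{eq:first}), we obtain
$\pi^a(T_{p,r}{\bf x})=t_{p,r}\pi^a({\bf x})$ for every $a$.
By (\ref{eq:level}) this says that
$\pi(T_{p,r}{\bf x})=\tau_{p,r}\pi({\bf x})$.
Now (\ref{eq:H}) and Proposition \ref{pr:uniform} give
\begin{equation*}
H\sum_{{\bf x}\in B({\bf m})}|\pi({\bf x})\rangle
=\sum_{p\in\Z_L}\sum_{r=0}^{N-1}\sum_{{\bf x}\in B({\bf m})}
|\pi(T_{p,r}{\bf x})\rangle
-LN\sum_{{\bf x}\in B({\bf m})}|\pi({\bf x})\rangle=0 .
\end{equation*}
The coefficients of $\sum_{\bf x}|\pi({\bf x})\rangle$ add up to
$\#B({\bf m})$, so both conditions in (\ref{eq:steady}) hold.
\end{proof}

\begin{example}
Take $n=L=3$ and ${\bf x}=113\otimes021\otimes100$, where $113$ stands for
$(1,1,3)$.
The carrier of $T_{1,0}$ has the successive loads $0,1,0,1$ and produces
$203\otimes111\otimes100$.
Under this move $(\pi^1,\pi^2,\pi^3)$ changes from $(113,111,010)$ to
$(203,201,100)$.
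Listing the species present on each site, $\pi({\bf x})$ changes from
$(\{2\},\{3\},\{1,1,2\})$ to $(\{2,3\},\emptyset,\{1,1,2\})$, which is the
action of $\tau_{1,0}$.
\end{example}

\begin{remark}
The same argument proves \cite[Th.~4.8]{KMO1}, which is Theorem \ref{th:proj}
for a projection defined slightly differently.
This remark is not used in Section \ref{sec:mp}.

(1) In \cite{KMO1}, $R$ is given by the pairing rule of \cite{NY}.
Each dot of ${\bf j}$ is joined by a line to the first free dot of ${\bf i}$
strictly to its left on the ring, and ${\bf u}$ records the joined dots of
${\bf i}$.
Let $k_p$ lines enter box $p$ from the right.
A line goes through a box only when all its dots are taken, so
$\min(i_p,k_p)$ lines end there.
Thus (\ref{eq:periodic}) holds, and that rule gives our $R$.

(2) In \cite{KMO1}, $\pi^a({\bf x})$ is the first factor of
$R^1\cdots R^{a-1}{\bf x}$ instead of $W_a{\bf x}$.
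Writing ${\bf u}=D({\bf i},{\bf j})$, this is
$D({\bf x}^1,D({\bf x}^2,\ldots,D({\bf x}^{a-1},{\bf x}^a)\ldots))$.
The periodic loads are weakly increasing in ${\bf j}$, by $k_L=f(0)$ and
(\ref{eq:periodic}), and hence so is $D$.
Together with $D({\bf x}^a,{\bf x}^{a+1})\le{\bf x}^a$, this gives
$\pi^a({\bf x})\ge\pi^{a+1}({\bf x})$.
The proof of Theorem \ref{th:proj} now applies with $R^1\cdots R^{a-1}$ in place
of $W_a$.
\end{remark}

\section{Matrix product formula}\label{sec:mp}

\subsection{The operator $X_\sigma$}
We recall the definition from \cite{KMO1}.
Let $F=\bigoplus_{k\ge0}\C|k\rangle$ with
$\langle k'|k\rangle=\theta(k'=k)$, and let
\begin{equation*}
{\bf a}^\pm|k\rangle=|k\pm1\rangle,\qquad
{\bf k}|k\rangle=\theta(k=0)|k\rangle\qquad(|{-1}\rangle=0).
\end{equation*}
A crossing with edge labels $i$ (left), $j$ (bottom), $v$ (right) and $u$ (top)
in $\Z_{\ge0}$ has the weight
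\begin{equation}\label{eq:weight}
\hat R^{v,u}_{i,j}=\theta(u+v=i+j)\,\theta(v\ge j)\,
({\bf a}^+)^j\,{\bf k}^{\theta(v>j)}\,({\bf a}^-)^u .
\end{equation}

Draw $n$ lines as follows.
Line $a$ starts at the bottom, rises through the lines $1,\ldots,a-1$, turns
right at a corner, and then crosses the lines $a+1,\ldots,n$.
For $\sigma=(\sigma^1,\ldots,\sigma^n)\in(\Z_{\ge0})^n$, give the corner edge of
line $a$ the label $\sigma^a+\cdots+\sigma^n$.
For $n=3$ the diagram is
\begin{equation}\label{eq:ctm}
\begin{picture}(150,78)(-70,-28)
\put(0,-15){\line(0,1){15}}\put(0,0){\vector(1,0){62}}
\put(20,-15){\line(0,1){35}}\put(20,20){\vector(1,0){42}}
\put(40,-15){\line(0,1){55}}\put(40,40){\vector(1,0){22}}
\put(-3,3){\makebox(0,0)[r]{$\sigma^1+\sigma^2+\sigma^3$}}
\put(17,23){\makebox(0,0)[r]{$\sigma^2+\sigma^3$}}
\put(37,43){\makebox(0,0)[r]{$\sigma^3$}}
\put(-2.5,-26){$1$}\put(17.5,-26){$2$}\put(37.5,-26){$3$}
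\end{picture}
\end{equation}
Attach a separate copy of $F$ to each of the $n(n-1)/2$ crossings.
The operator $X_\sigma$ is the sum, over all labelings of the other edges by
$\Z_{\ge0}$, of the tensor product of the weights (\ref{eq:weight}).

\begin{lemma}\label{le:element}
The matrix element $\langle k'|\hat R^{v,u}_{i,j}|k\rangle$ is $1$ if
{\rm (\ref{eq:rule})} holds, and $0$ otherwise.
\end{lemma}

\begin{proof}
The scalar factors require $v-j=i-u\ge0$.
The factor $({\bf a}^-)^u$ requires $u\le k$, and the factor
${\bf k}^{\theta(v>j)}$ requires $u=k$ whenever $u<i$.
Together these conditions say that $u=\min(i,k)$ and $v=j+i-u$.
When they hold, the image of $|k\rangle$ is $|k-u+j\rangle$.
\end{proof}

\subsection{Steady state probability}
All matrix elements are nonnegative, so the products and the trace below may be
expanded in any order, a priori with values in $[0,\infty]$.

\begin{theorem}[{Matrix product formula, \cite[Th.~5.8]{KMO1}}]\label{th:main}
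For every $\bs=(\sigma_1,\ldots,\sigma_L)\in S({\bf m})$, the trace over
$F^{\otimes n(n-1)/2}$ in
\begin{equation*}
{\mathbb P}(\sigma_1,\ldots,\sigma_L)
=\mathrm{Tr}\bigl(X_{\sigma_1}\cdots X_{\sigma_L}\bigr)
\end{equation*}
is finite, and the equality holds.
\end{theorem}

\begin{proof}
Expand the trace, taking the $p$-th factor between $\langle k_{p-1}|$ and
$|k_p\rangle$ in each copy of $F$, with $k_0=k_L$.
Collect the $L$ labels of each edge into a vector in $(\Z_{\ge0})^L$.
By Lemma \ref{le:element}, the trace counts the assignments of a vector to each
edge and of loads $(k_p)_{p\in\Z_L}$ to each crossing such that
\begin{enumerate}
\item at each crossing, $(i_p,j_p,k_p)\mapsto(u_p,v_p,k_{p-1})$ obeys
(\ref{eq:rule}) for all $p\in\Z_L$;
\item the corner edge of line $a$ carries $\varphi^a(\bs)$ for all $a\in[1,n]$.
\end{enumerate}
Summing (\ref{eq:cons}) over $p$ shows that the sum of the components of the
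vector is constant along each line.
By (2), all the vectors on line $a$ therefore lie in $B_{\ell_a}$.
In particular the bottom edges carry an element ${\bf x}\in B({\bf m})$.

At every crossing the horizontal line has the larger $\ell_a$.
So by Lemma \ref{le:periodic}, condition (1) determines the loads uniquely from
${\bf i}$ and ${\bf j}$, and amounts to
${\bf u}\otimes{\bf v}=R({\bf i}\otimes{\bf j})$.
Hence each ${\bf x}\in B({\bf m})$ extends to exactly one assignment
satisfying (1).
Evaluating the crossings column by column, from left to right and upward in each
column, is the recursion (\ref{eq:W}).
Thus the corner edge of line $a$ carries $\pi^a({\bf x})$, and (2) says that
$\pi({\bf x})=\bs$. We conclude that
\begin{equation*}
\mathrm{Tr}\bigl(X_{\sigma_1}\cdots X_{\sigma_L}\bigr)
=\#\{{\bf x}\in B({\bf m})\mid\pi({\bf x})=\bs\},
\end{equation*}
which is ${\mathbb P}(\bs)$ by Theorem \ref{th:proj}.
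This count is also valid for $L=1$, where $S({\bf m})$ and $B({\bf m})$ are
singletons and both sides of the formula equal $1$.
\end{proof}

\end{document}
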